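\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xR}{\mathcal{R}}
\newcommand{\fv}{\mathsf{FV}}
\newcommand{\sh}[1]{[\![#1]\!]}
\newcommand{\vs}{\mathord{\diamond}}
\newcommand{\at}[1]{\langle #1\rangle}

\title{Deciding Confluence Beyond Higher-Order Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confluence of finite terminating rewrite systems is decidable when the
left-hand sides are Miller patterns or linear deterministic higher-order
patterns. We study how far this extends. We prove a critical pair lemma for
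all extended pattern rewrite systems, of any order, assuming neither
left-linearity nor deterministic matching. Comparing the arguments of repeated
variables associates a ground congruence with each such system. Confluence of
terminating systems is decidable if this congruence is acyclic, which covers
both known classes and the extensionality rules for sums, booleans and lists.
Every cycle that involves a bound variable leads to undecidability. In
particular, confluence of terminating deterministic pattern rewrite systems is
undecidable, already with second-order variables.
\end{abstract}

\section{Introduction}

Rewrite rules may be applied in any order and anywhere in a term. In
higher-order rewriting, their left-hand sides may moreover contain unknown
contexts. An example is the extensionality rule for sums:
\[
\m{case}(Z,\lambda x.H(\m{inl}(x)),\lambda y.H(\m{inr}(y))) \to H(Z)
\]
The context $H$ occurs twice, with different arguments, and these arguments are
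not just variables. One would like to know whether all computations with such
rules lead to the same result. For terminating systems, this is the question of
\emph{confluence}.

\subsection{Critical Pairs}

By Newman's Lemma \cite{N42}, a terminating system is confluent when any two
single steps from a common term can be joined. Knuth and Bendix \cite{KB70}
showed that for a finite first-order system it suffices to test finitely many
such peaks. Their endpoints are the \emph{critical pairs}. Nipkow
\cite{N91,MN98} proved the same for pattern rewrite systems (PRSs), in which
free variables of left-hand sides are applied to distinct bound variables
\cite{M91}. He also pointed to the rule above as one that his theory leaves
out.

Niederhauser and Middeldorp \cite{NM26c} recently defined critical pairs for
deterministic higher-order pattern rewrite systems (DPRSs), whose left-hand
sides are the patterns of Yokoyama et al.\ \cite{YHT04}. A finite DPRS may have
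infinitely many critical pairs. They obtain decidability for terminating
\emph{left-linear} DPRSs and leave the general case unresolved. Their class and
Nipkow's are incomparable, and neither contains the rule above.

\subsection{Contributions}

We work with extended pattern rewrite systems (EPRSs) \cite{NM26b}. Here a free
variable of a left-hand side may be applied to any terms that contain no free
variables and are not abstractions up to $\eta$. Every DPRS is an EPRS, but
matching in an EPRS need not be deterministic.

Whenever $F(a_1,\dots,a_n)$ and $F(b_1,\dots,b_n)$ occur in the same left-hand
side, we record the equations $a_i\sim b_i$, forgetting the names of bound
variables. These equations generate a ground congruence. We call it
\emph{cyclic} if it relates some term to a proper subterm of itself. This
property is decidable, and it turns out to govern the decidability of
confluence. We prove the following.
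\begin{itemize}
\item An EPRS is locally confluent exactly when its critical pairs are joinable
(Theorem~\ref{thm:lc}).
\item A finite EPRS with an acyclic congruence has a finite, computable set of
critical pairs. If it terminates, its confluence is decidable
(Theorem~\ref{thm:dec}).
\item For \emph{every} congruence with a cycle that involves a bound variable,
confluence of the terminating EPRSs that respect it is undecidable
(Theorem~\ref{thm:cyc}). In particular, confluence of terminating DPRSs is
undecidable (Corollary~\ref{cor:dprs}).
\item If free variables may be applied to $\lambda y.f(f(y))$, then confluence
is undecidable even for terminating left-linear systems with deterministic
matching (Theorem~\ref{thm:abs}).
\end{itemize}
The two known decidable classes fall under the simplest case of the second
result, where the congruence is the identity. The second and third results form
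a dichotomy for all congruences without variable-free cycles, which includes
all congruences that arise from DPRSs.

\subsection{Related Work}

The closest work is \cite{NM26c}. From it we take the treatment of an overlap
below a free variable by means of a fresh context variable. That paper uses an
infinite family of lifted critical pairs, one for each list of variables that
the context may bind, and reduces it to the unlifted pairs by a separate
argument. We instead bind the variables of the unifier under the context
variable, so that every nested peak is directly an instance of a critical peak.
An earlier second-order criterion of Hamana \cite{H19} is shown to be unsound
in \cite{NM26c}. EPRSs were introduced in \cite{NM26b} for the study of
termination.

Our unification steps are those of Huet \cite{H75} together with the flex-flex
rules of Niederhauser and Middeldorp \cite{NM26a}, adapted to nondeterministic
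matching. What we add is the invariant that justifies an occurs check, and the
resulting termination proof. Libal and Miller \cite{LM22} obtain most general
unifiers under a restriction on all arguments in a problem, and Prehofer
\cite{P94} proves decidability results for problems with a linear side. Reading
two argument lists as a set of ground equations is familiar from work of Levy
and Veanes \cite{LV00}, who show that second-order unification with ground
arguments is undecidable. The encoding of numerals by the equation
$F(\m{f}(z))\approx\m{f}(F(z))$ is classical; see \cite{G81,NM26a}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:eprs} introduces
EPRSs and their congruences. Section~\ref{sec:cp} defines critical pairs, and
Section~\ref{sec:conf} contains the results on confluence.
Section~\ref{sec:concl} lists what remains open. The longer proofs are in the
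appendices.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Terms}

We use simply-typed $\lambda$-terms in $\beta\eta$-long normal form, modulo
renaming of bound variables. There are infinitely many sorts (base types), and
infinitely many variables and function symbols of each type. A term has the
form $t=\lambda\vec x.h(\vec t\,)$, where the \emph{head} $h$ is a variable or
a function symbol and the \emph{body} $t^\circ=h(\vec t\,)$ has a sort as its
type. Terms whose type is a sort are \emph{basic}. A variable in argument
position stands for its $\eta$-long form. A \emph{node} is an occurrence of a
basic subterm, and $s[t]_p$ results from replacing the subterm of $s$ at node
$p$ by $t$. Such a replacement, like filling the hole of a context $D$, may
capture variables.

If $h$ takes $n$ arguments and $k\le n$, we write $h\,t_1\cdots t_k$ for
\[
\lambda y_{k+1}\dots y_n.h(t_1,\dots,t_k,y_{k+1},\dots,y_n)
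\]
with fresh $y_j$. Such terms are \emph{expanded}, and $t_1,\dots,t_k$ are their
\emph{fixed arguments}. Variables and basic terms are expanded, but
$\lambda y.f(f(y))$ is not.

\subsection{Substitutions}

Substitution avoids capture and includes $\beta$-normalization. Let
$\alpha=\{\vec y\mapsto\vec a\}$, where all $a_i$ are expanded. Then $u\alpha$
arises from $u$ by turning each node $y_i(\vec u)$ into $h(\vec t,\vec u)$,
where $a_i=h\,\vec t$. Nothing in $u$ is copied or erased, so the following
holds.
\begin{enumerate}[(G1)]
\item Every node of $u\alpha$ is the image of a node of $u$ or lies in a fixed
argument of an inserted $a_i$. The free variables of $u$ other than $\vec y$
remain free in $u\alpha$.
\item For given $\alpha$ and $t$, the terms $u$ with $u\alpha=t$ form a finite
computable set. Indeed, $u$ has at most as many nodes as $t$, and its heads are
among $\vec y$ and the heads of $t$.
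\end{enumerate}

An equation $\lambda\vec x.s\approx\lambda\vec x.t$ between terms of equal type
is written $s\approx t$. The variables $\vec x$ still count as bound, so they
do not occur in unifiers. A \emph{complete set of unifiers} of a set $E$ of
equations is a set $U$ of unifiers such that every unifier agrees on $\fv(E)$
with $\sigma\mu$ for some $\sigma\in U$ and some $\mu$. We assume that each
$\sigma\in U$ involves only variables of $E$ and fresh variables.

\subsection{Rewriting}

A rule $\ell\to r$ consists of basic terms of the same sort such that the head
of $\ell$ is a function symbol and $\fv(r)\subseteq\fv(\ell)$. A set $\xR$ of
rules induces the steps $D[\ell\theta]\to D[r\theta]$. Terms are
\emph{joinable} if they have a common reduct. A \emph{local peak} has the form
$t\leftarrow s\to u$, and $\xR$ is \emph{locally confluent} if $t$ and $u$ are
joinable for every local peak. The peak is \emph{nested} if the step to $t$
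takes place at or below the node of the step to $u$. Steps at disjoint nodes
commute, so by symmetry only nested peaks matter.

\begin{theorem}[{\cite[Theorem 3.9]{MN98}}]
\label{thm:subst}
If $s\to^*t$ and $\theta(X)\to^*\theta'(X)$ for all $X$, then
$s\theta\to^*t\theta'$.
\end{theorem}

\section{Extended Pattern Rewrite Systems}
\label{sec:eprs}

Nipkow's critical pairs rest on the occurs check: an equation in which a
variable faces a larger term containing that variable has no solution. Beyond
patterns this fails.

\begin{example}
\label{exa:num}
The equation $\lambda z.F(\m{f}(z))\approx\lambda z.\m{f}(F(z))$ has the
unifiers $F\mapsto\lambda y.\m{f}^k(y)$ for all $k\ge0$. The second occurrence
of $F$ lies deeper than the first, but its smaller argument makes up for this.
\end{example}

The congruence defined below records which compensations of this kind a system
allows.

\subsection{Definition}

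\begin{definition}[\cite{NM26b}]
A term $s$ is an \emph{extended pattern} if, for every node $F(\vec a)$ with
$F\in\fv(s)$, the terms $a_i$ are expanded and contain no variable of $\fv(s)$.
An \emph{EPRS} is a set of rules whose left-hand sides are extended patterns.
\end{definition}

Such a node $F(\vec a)$ is \emph{flexible}, and the $a_i$ are its
\emph{anchors}. Nodes that are not at or below a flexible node are
\emph{rigid}. A DPRS is an EPRS in which each anchor mentions a variable bound
outside it, and no anchor is a subterm, up to $\eta$, of another anchor of the
same node. By (G2), matching an extended pattern against a term yields a finite
computable set of substitutions. By (G1), rewrite steps introduce no free
variables.

\begin{definition}
Take a constant $\vs_\tau$ for each type $\tau$. Let $\bar h=h$ if $h$ is a
function symbol, and $\bar h=\vs_\tau$ if $h$ is a variable of type $\tau$. The
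\emph{shape} of an expanded term is the first-order term
\[
\sh{h\,t_1\cdots t_k}=\bar h\cdot\sh{t_1^\circ}\cdots\sh{t_k^\circ}
\]
built with a left-associative binary symbol $\cdot$. It inherits the type of
the expanded term. A \emph{congruence} is an equivalence relation $\sim$ on
shapes that relates only shapes of equal type and is compatible with $\cdot$. A
\emph{cycle} is a pair $S\sim T$ in which $S$ is a proper subterm of $T$. The
cycle is \emph{ground} if $T$ contains no $\vs_\tau$. A congruence without
cycles is \emph{acyclic}.
\end{definition}

\begin{definition}
A term or a set of equations \emph{respects} $\sim$ if $\sh{a_i}\sim\sh{b_i}$
holds for any two of its flexible nodes $F(\vec a)$ and $F(\vec b)$ and all
$i$. An EPRS $\xR$ respects $\sim$ if each left-hand side does. The least such
congruence is denoted by $\sim_\xR$, and $\xR$ is \emph{acyclic} if $\sim_\xR$
is.
\end{definition}

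\begin{lemma}
\label{lem:shape}
Let $\alpha=\{\vec y\mapsto\vec a\}$ and $\beta=\{\vec y\mapsto\vec b\}$ map to
expanded terms, with $\sh{a_i}\sim\sh{b_i}$ for all $i$. If $u$ is expanded,
then so are $u\alpha$ and $u\beta$, and $\sh{u\alpha}\sim\sh{u\beta}$.
\end{lemma}

\begin{proof}
We use induction on $u=h\,u_1\cdots u_k$. The shape of $u\alpha$ is
$S\cdot\sh{u_1^\circ\alpha}\cdots\sh{u_k^\circ\alpha}$, where $S=\sh{a_i}$ if
$h=y_i$ and $S=\bar h$ otherwise. The same holds for $\beta$.
\end{proof}

\begin{lemma}
It is decidable whether a finite EPRS is acyclic.
\end{lemma}

\begin{proof}
Congruence closure \cite[Chapter 4]{BN98} computes $\sim_\xR$ on the finite set
$A$ of subterms of its generating pairs. For each $S\cdot T\in A$, draw edges
from the class of $S\cdot T$ to the classes of $S$ and $T$. A cycle in this
graph yields a cycle of $\sim_\xR$. Now suppose that the graph is acyclic.
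Extend the partial algebra $A/{\sim_\xR}$ freely, adding formal elements for
all missing constants and products. Congruent shapes have the same value in
this algebra, and the relation ``is a factor of'' is well-founded on it. So no
shape has the same value as one of its proper subterms.
\end{proof}

\subsection{Examples}

\begin{example}
If $\xR$ is left-linear, there are no two nodes to compare. If $\xR$ is a PRS,
corresponding anchors are variables of the same type and have the same shape.
In both cases $\sim_\xR$ is the identity.
\end{example}

\begin{example}
The rule for sums from the introduction and the rules
\begin{align*}
\m{if}(Z,H(\m{true}),H(\m{false}))&\to H(Z)\\
\m{caseList}(Z,H(\m{nil}),\lambda xy.H(\m{cons}(x,y)))&\to H(Z)
\end{align*}
generate $\m{inl}\cdot\vs\sim\m{inr}\cdot\vs$, $\m{true}\sim\m{false}$ and
$\m{nil}\sim\m{cons}\cdot\vs\cdot\vs$, where we omit types. This congruence is
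acyclic, and adding left-linear rules or pattern rules does not change it. The
last two rules are not deterministic, since they have anchors without
variables.
\end{example}

\begin{example}
A left-hand side that contains both terms of Example~\ref{exa:num} generates
the cycle $\vs\sim\m{f}\cdot\vs$. For a DPRS $\xR$, both sides of each
generating pair contain some $\vs_\tau$. A shape without $\vs_\tau$ is then
related only to itself, so $\sim_\xR$ has no ground cycles.
\end{example}

\section{Critical Pairs}
\label{sec:cp}

\subsection{Complete Sets of Unifiers}

The following result is proved in Appendix~\ref{app:unif}. The procedure given
there does not need to know the congruence.

\begin{theorem}
\label{thm:unif}
Let $E$ be a finite set of equations between extended patterns. A finite
complete set of unifiers of $E$ can be computed if
\begin{enumerate}[(i)]
\item $E$ respects an acyclic congruence, or
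\item $E=\{F(\vec a)\approx t\}$ and $F$ does not occur in $t$.
\end{enumerate}
\end{theorem}

We fix a complete set of unifiers $\m{csu}(E)$ for each $E$, and take the
finite one whenever the theorem applies.

\subsection{Definition}

Let $\ell_1\to r_1$ and $\ell_2\to r_2$ be variable-disjoint copies of rules of
an EPRS, possibly of the same rule. Let $p$ be a rigid or flexible node of
$\ell_2$, and let $\vec x$ be the variables bound above $p$. As in \cite{MN98},
we let the variables of $\ell_1$ depend on $\vec x$ by means of a
\emph{lifter} $\delta$. It maps each $X\in\fv(\ell_1)$ to
$\lambda\vec w.X'(\vec x,\vec w)$ with $X'$ fresh.

A step below a flexible node may take place under an arbitrary context. We
first describe the part of the instance that the step needs.

\begin{definition}
\label{def:seed}
Suppose that $p$ is the flexible node $F(\vec a)$, and let
$\alpha=\{\vec y\mapsto\vec a\}$. A \emph{seed} is a pair $(e,e')$ of one of
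the following forms.
\begin{enumerate}[(i)]
\item $\lambda\vec y.e=\sigma(F')$ and $e'=r_1\delta\sigma$, where $F'$ is a
fresh variable of suitable type and
$\sigma\in\m{csu}(F'(\vec a)\approx\ell_1\delta)$.
\item $e=y_i(\lambda\vec w_1.H_1(\vec y,\vec w_1),\dots,
\lambda\vec w_k.H_k(\vec y,\vec w_k))$ with fresh $H_j$, and $e'$ arises from
$e\alpha$ by a step with $\ell_1\to r_1$ in a fixed argument of $a_i$.
\end{enumerate}
\end{definition}

In both cases $e\alpha\to e'$. If $\vec H$ lists the free variables of
$\lambda\vec y.e$, then those of $e'$ are among $\vec H$ and $\vec x$.

\begin{definition}
\label{def:cp}
If $p$ is rigid, its subterm $s$ has the sort of $\ell_1$, and
$\sigma\in\m{csu}(s\approx\ell_1\delta)$, then
\[
(\ell_2[r_1\delta]_p)\sigma\;\leftarrow\;\ell_2\sigma\;\to\;r_2\sigma
\]
is a \emph{critical peak}. If $p$ is the flexible node $F(\vec a)$ and $(e,e')$
is a seed, let $\vec H$ list the free variables of $\lambda\vec y.e$. With a
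fresh variable $Y$ and
$\gamma=\{F\mapsto\lambda\vec y.Y(\lambda\vec H.e,\vec y)\}$, the peak
\[
(\ell_2\gamma)[Y(\lambda\vec H.e',\vec a)]_p\;\leftarrow\;\ell_2\gamma
\;\to\;r_2\gamma
\]
is also \emph{critical}. The endpoints of a critical peak form a
\emph{critical pair}.
\end{definition}

Note that $\vec H$ is bound in the second peak. An instance of $Y$ can
therefore supply values for $\vec H$ that mention its own bound variables. We
make no attempt to discard critical pairs that are trivially joinable.

\subsection{Examples}

\begin{example}
The rules $\m{c}(\lambda x.F(\m{g}(x)))\to F(\m{d})$ and
$\m{j}(\m{g}(X_1),X_2)\to X_2$ are used in \cite{NM26c} to motivate lifted
critical pairs. One seed has $e=\m{j}(y,H(y))$ and $e'=H(\m{g}(x))$. It gives
the critical pair
\[
\m{c}(\lambda x.Y(\lambda H.H(\m{g}(x)),\m{g}(x)))\approx
Y(\lambda H.\m{j}(\m{d},H(\m{d})),\m{d})
\]
In $\m{c}(\lambda x.\m{i}(\lambda z.\m{j}(\m{g}(x),z)))$ the inner redex lies
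under an additional binder. The resulting peak is the instance of the critical
peak under $Y\mapsto\lambda\varphi y.\m{i}(\lambda z.\varphi(\lambda w.z))$.
\end{example}

\begin{example}
The rule $\m{f}(F(\m{c}))\to F(\m{d})$ overlaps with a copy of itself at the
root. The equation $F(\m{c})\approx G(\m{c})$ has the most general unifier
$\{F\mapsto\lambda y.H(y,y,\m{c}),\,G\mapsto\lambda y.H(y,\m{c},y)\}$. The
critical pair equates $H(\m{d},\m{d},\m{c})$ with $H(\m{d},\m{c},\m{d})$, so it
detects that matching is nondeterministic. It becomes joinable when we add
$\m{c}\to\m{d}$.
\end{example}

\section{Confluence}
\label{sec:conf}

\subsection{Local Confluence}

Our critical pair lemma is proved in Appendix~\ref{app:cp}.

\begin{lemma}
\label{lem:cp}
For every nested peak $t\leftarrow s\to u$ of an EPRS there are a critical pair
$t'\approx u'$, a context $D$ and a substitution $\nu$ with $t=D[t'\nu]$ and
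$u=D[u'\nu]$.
\end{lemma}

\begin{theorem}
\label{thm:lc}
An EPRS is locally confluent if and only if its critical pairs are joinable.
\end{theorem}

\begin{proof}
Critical peaks are local peaks, which gives one direction. The other follows
from Lemma~\ref{lem:cp} and Theorem~\ref{thm:subst}.
\end{proof}

\subsection{Decidability}

\begin{theorem}
\label{thm:dec}
A finite acyclic EPRS has finitely many critical pairs, and they can be
computed. Confluence of finite terminating acyclic EPRSs is decidable.
\end{theorem}

\begin{proof}
Consider a rigid node. The two sides of $s\approx\ell_1\delta$ share no free
variables, and the lifter adds the same anchors $\vec x$ to all occurrences of
a variable. So the equation respects $\sim_\xR$, and
Theorem~\ref{thm:unif}(i) applies. For a flexible node, there are finitely many
seeds of the first form by Theorem~\ref{thm:unif}(ii), and finitely many of the
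second form by (G2). All of them are computable.

The rewrite relation is finitely branching and computable. If it terminates,
each term has a finite computable set of reducts, so joinability is decidable.
We conclude by Theorem~\ref{thm:lc} and Newman's Lemma.
\end{proof}

\subsection{Undecidability}

The \emph{confluence problem} for a congruence $\sim$ asks whether a given
finite terminating EPRS that respects $\sim$ is confluent.

We reduce from the halting problem for two-counter machines started with empty
counters \cite{M67}. For a machine $M$ with initial state $\m{q}_0$, we define
first-order rules $\xR_M$ over a fresh sort $\m{n}$ and fresh symbols. The
first argument of a state is a clock. For each non-halting state $\m{q}$ we
take $\m{q}(\m{0},X,Y)\to\m{ok}$. If $\m{q}$ increments the first counter, we
add
\[
\m{q}(\m{s}(N),X,Y)\to\m{q}'(N,\m{p}(X),Y)
\]
If it tests and decrements the first counter, we add
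\[
\m{q}(\m{s}(N),\m{0},Y)\to\m{q}'(N,\m{0},Y)\qquad
\m{q}(\m{s}(N),\m{p}(X),Y)\to\m{q}''(N,X,Y)
\]
The second counter is treated likewise, and the halting state has no rules.
These rules are linear and do not overlap. They have the following property.
\begin{itemize}
\item[($*$)] The term $\m{q}_0(\m{s}^k(\m{0}),\m{0},\m{0})$ rewrites to a
normal form other than $\m{ok}$ if $M$ halts within $k$ steps, and to $\m{ok}$
otherwise.
\end{itemize}
We will construct overlaps that supply every value $k$ for the clock. The
difficulty is to read off $k$ without creating other peaks that cannot be
joined. The next result is proved in Appendix~\ref{app:cyc}.

\begin{theorem}
\label{thm:cyc}
If $\sim$ has a cycle that is not ground, its confluence problem is
undecidable.
\end{theorem}

\begin{corollary}
Let $\sim$ be a congruence without ground cycles. Its confluence problem is
decidable if and only if $\sim$ is acyclic.
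\end{corollary}

For the cycle $\vs\sim\m{f}\cdot\vs$, the construction extends $\xR_M$ by the
following rules:
\begin{align*}
\m{h}(\lambda z.F(\m{f}(z)),\lambda z.\m{f}(F(z)))&\to\m{run}(F(\m{t}(\m{0})))\\
\m{h}(\lambda z.G(z),\lambda z.G(z))&\to\m{ok}\\
\m{f}(\m{t}(N))&\to\m{t}(\m{s}(N))\\
\m{h}(\lambda z.\m{t}(K(\m{f}(z))),\lambda z.\m{t}(\m{s}(K(z))))
&\to\m{run}(\m{t}(K(\m{t}(\m{0}))))\\
\m{run}(\m{t}(N))&\to\m{q}_0(N,\m{0},\m{0})
\end{align*}
The first two rules overlap as in Example~\ref{exa:num}. The third counts the
symbols $\m{f}$ from below, because counting from above would interfere with
the anchor $\m{f}(z)$. The fourth joins the peak between the first and the
third. These rules form a DPRS.

\begin{corollary}
\label{cor:dprs}
Confluence of finite terminating DPRSs is undecidable, even if all free
variables in rules have order at most two.
\end{corollary}

Finally, the requirement that anchors be expanded cannot be dropped, even for
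left-linear systems. The proof is in Appendix~\ref{app:abs}.

\begin{theorem}
\label{thm:abs}
Confluence is undecidable for finite terminating left-linear systems in which
matching is deterministic, no left-hand side nests free variables, and all free
variables in rules have order at most three.
\end{theorem}

\section{Conclusion}
\label{sec:concl}

The finite test of Knuth and Bendix extends to all acyclic EPRSs. Neither
left-linearity nor deterministic matching is needed. What matters is whether
exchanging the arguments of repeated variables can turn a term into a proper
subterm of itself. Once such a cycle involves a bound variable, no other test
can take the place of the finite one.

The classification has one gap: we have not settled cyclic congruences whose
cycles are all ground, such as the one generated by
$\m{c}\sim\m{f}\cdot\m{c}$. We have also not treated left-hand sides with
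nested free variables, or confluence criteria for non-terminating systems.

\appendix

\section{Proof of Theorem~\ref{thm:unif}}
\label{app:unif}

Equations may be read in either direction. Each step below selects an equation
and a substitution $\sigma$, and applies $\sigma$ to the whole problem. The
variables $H$ and $H_j$ are fresh. We write $\alpha=\{\vec y\mapsto\vec a\}$
and $\beta=\{\vec z\mapsto\vec b\}$.

\begin{description}
\item[Decompose.] If both sides have the same rigid head, replace the equation
by the equations between their arguments. If they have different rigid heads,
there is no successor.
\item[Match.] For $s\approx t$ where $s$ has no free variables, choose $\sigma$
with domain $\fv(t)$ and $t\sigma=s$. Delete the equation.
\item[Bind.] For $F(\vec a)\approx g(\vec t\,)$ with $g$ rigid, choose
\[
\sigma=\{F\mapsto\lambda\vec y.h(\lambda\vec w_1.H_1(\vec y,\vec w_1),\dots,
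\lambda\vec w_k.H_k(\vec y,\vec w_k))\}
\]
where either $h=g$ is a function symbol, or $h=y_i$ and $a_i$ has head $g$.
Then decompose the equation.
\item[Prune.] For $F(\vec a)\approx F(\vec b)$, let $\sigma$ map $F$ to
$\lambda\vec y.H(\vec y\,')$, where $\vec y\,'$ lists the $y_i$ with $a_i=b_i$.
Delete the equation.
\item[Merge.] For $F(\vec a)\approx G(\vec b)$ with $F\ne G$, list all pairs
$(c_j,d_j)$ of expanded terms such that $\fv(c_j)\subseteq\{\vec y\}$,
$\fv(d_j)\subseteq\{\vec z\}$, $c_j\alpha=d_j\beta$, and $c_j$ is one of
$\vec y$ or $d_j$ is one of $\vec z$. Let
$\sigma=\{F\mapsto\lambda\vec y.H(\vec c),\,G\mapsto\lambda\vec z.H(\vec d)\}$.
Delete the equation.
\end{description}

By (G2), the list in Merge is finite, and every step has finitely many
computable outcomes. By (G1), the images of $\sigma$ in Match have no free
variables.

\begin{lemma}
\label{lem:steps}
Fix a step applicable to $E$. If $\theta'$ unifies a successor obtained with
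$\sigma$, then $\sigma\theta'$ unifies $E$. Every unifier $\theta$ of $E$ has
this form, apart from its values on the fresh variables. The successors consist
of extended patterns and respect every congruence that $E$ respects.
\end{lemma}

\begin{proof}
The first claim is immediate. So is the second for Decompose and Match. For the
other steps, we extend $\theta$ to the fresh variables so that
$\sigma\theta=\theta$ on the old ones. Let $\theta(F)=\lambda\vec y.u$.

For Bind, $u\alpha$ has head $g$, and $u$ does not contain the bound variables
of the equation. So $u=h(\vec u)$ for one of the permitted heads $h$. We map
$H_j$ to $\lambda\vec y.u_j$.

For Prune, we have $u\alpha=u\{\vec y\mapsto\vec b\}$. By induction from the
root, the two instances of each node of $u$ are equal. At a node
$y_i(\vec u)$, comparing heads and fixed arguments gives $a_i=b_i$. So $u$
contains only those $y_i$ that are in $\vec y\,'$, and we map $H$ to
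$\lambda\vec y\,'.u$.

For Merge, let $\theta(G)=\lambda\vec z.v$, so that $u\alpha=v\beta$. We need a
term $w$ and variables $\vec\xi$ with $u=w\{\vec\xi\mapsto\vec c\}$ and
$v=w\{\vec\xi\mapsto\vec d\}$, since we can then map $H$ to
$\lambda\vec\xi.w$. We construct $w$ by induction on the sizes of $u$ and $v$.
After removing their common abstractions, we have $u=h(\vec u)$ and
$v=h'(\vec v)$. If $h$ is not among $\vec y$ and $h'$ is not among $\vec z$,
then $h=h'$ and we continue with the arguments.

Otherwise, let $k$ and $k'$ be the numbers of fixed arguments that $\alpha$ and
$\beta$ insert at the two heads. The number is $0$ for a head that is not
replaced. By symmetry we may assume that $h=y_i$ and $k\ge k'$. Then
$d=h'\,v_1\cdots v_{k-k'}$ satisfies $d\beta=a_i$. By (G1), a free variable of
$d$ outside $\vec z$ would occur in $a_i$. It would thus be a bound variable of
the equation, and these do not occur in $v$. Hence $(y_i,d)=(c_j,d_j)$ for some
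$j$. Moreover, $u_l\alpha=v_{k-k'+l}\beta$ for all $l$. The induction
hypothesis gives a term $w_l$ for each of these pairs, and we take
$w=\xi_j(\vec w)$.

It remains to prove the last claim. Decompose and Match create no flexible
nodes. Bind and Prune extend or shorten all anchor lists of $F$ in the same
way. Merge turns a node $F(\vec a\,')$ into
$H(\vec c\{\vec y\mapsto\vec a\,'\})$, and a node $G(\vec b\,')$ into
$H(\vec d\{\vec z\mapsto\vec b\,'\})$. By Lemma~\ref{lem:shape}, the $j$-th
argument of each of these nodes is expanded, and its shape is congruent to
$\sh{c_j\alpha}=\sh{d_j\beta}$. It contains no free variables.
\end{proof}

The \emph{weight} of an extended pattern is the number of its rigid and
flexible nodes.

\begin{lemma}
\label{lem:elim}
Let $E$ contain $F(\vec a)\approx t$, where $F$ does not occur in $t$. We can
compute a finite tree of steps that solves this equation, such that each
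resulting problem has fewer free variables than $E$.
\end{lemma}

\begin{proof}
We call the given equation and its descendants \emph{active}, and keep their
orientation. The variable $F$ and the variables created by Bind are
\emph{auxiliary}. We maintain the following invariant. Each active left side
either has no free variables or is a flexible node with an auxiliary head. Each
auxiliary variable of the problem heads exactly one active left side and occurs
in no active right side.

Take an active equation. If its left side has no free variables, use Match.
Otherwise use Bind if its right side is rigid, and Merge if it is flexible.
Match instantiates only non-auxiliary variables. Bind changes no other active
equation, and each new left side is a fixed argument of an anchor or is headed
by some $H_j$. Merge replaces one auxiliary and one non-auxiliary variable by
one non-auxiliary variable. So the invariant is preserved, and the number of
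non-auxiliary variables never grows.

Consider the number of free variables in the active right sides, followed by
the total weight of these sides. Match decreases the first number if it
instantiates a variable. All other steps decrease the second number without
increasing the first. So every branch ends, and no auxiliary variable is left
when it succeeds. At the start there were $|\fv(E)|-1$ non-auxiliary variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Part (ii) follows from Lemmata~\ref{lem:steps} and~\ref{lem:elim}. For part
(i), let $E$ respect the acyclic congruence $\sim$. As long as equations
remain, select one. If both sides are rigid, use Decompose. Otherwise it has
the form $F(\vec a)\approx t$. If $t$ has head $F$, use Prune. If $F$ does not
occur in $t$, use Lemma~\ref{lem:elim}.

In the remaining case, $t$ is rigid and contains a flexible node $F(\vec b)$.
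Suppose that $\theta$ is a unifier. Then $\sh{F(\vec b)\theta}$ is a proper
subterm of $\sh{t\theta}=\sh{F(\vec a)\theta}$. The current problem respects
$\sim$ by Lemma~\ref{lem:steps}, so these two shapes are congruent by
Lemma~\ref{lem:shape}. This is a cycle. Hence there is no unifier, and we
abandon the branch.

Each round decreases, in the lexicographic order, the number of free variables
followed by the total weight. The search tree is therefore finite. By
Lemma~\ref{lem:steps}, the compositions of the substitutions along its
successful branches, restricted to $\fv(E)$, form a complete set of unifiers.
\end{proof}

\section{Proof of Lemma~\ref{lem:cp}}
\label{app:cp}

Let $s=D[\ell_2\theta]$ and $u=D[r_2\theta]$, and let the step to $t$ contract
$\ell_1\theta_1$ inside $\ell_2\theta$. Variables bound by $D$ are treated as
free. The inner step takes place at a rigid node $p$ of $\ell_2$, or within the
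instance of a flexible node $p$. Let $\vec x$ and $\delta$ be as in
Section~\ref{sec:cp}. Define $\theta_1'(X')=\lambda\vec x.\theta_1(X)$, so that
$\delta\theta_1'$ agrees with $\theta_1$ on $\fv(\ell_1)$.

Suppose that $p$ is rigid. Then $\theta\cup\theta_1'$ unifies $\ell_1\delta$
with the subterm of $\ell_2$ at $p$. On the variables of this equation, it
agrees with $\sigma\nu$ for some $\sigma$ in the chosen complete set. We let
$\nu$ agree with $\theta$ on the other variables of $\ell_2$. Then
$t=D[(\ell_2[r_1\delta]_p)\sigma\nu]$ and $u=D[r_2\sigma\nu]$.

Now let $p$ be the flexible node $F(\vec a)$, and let
$\alpha=\{\vec y\mapsto\vec a\}$. By (G1) we can write
$\theta(F)=\lambda\vec y.B[v]$ with $v$ basic, such that the inner step is a
step $v\alpha\to v'$. It takes place either at the root of $v\alpha$, or in a
fixed argument of an anchor inserted at that root. Thus the subterm of
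$\ell_2\theta$ at $p$ changes from $(B\alpha)[v\alpha]$ to $(B\alpha)[v']$.

Treat the variables bound by $B$ as free. We claim that there are a seed
$(e,e')$ and a substitution $\mu$, not involving $\vec x$ or $\vec y$, with
\[
e\mu=v\qquad\text{and}\qquad e'\mu=v'
\]
If the step is at the root, then $\{F'\mapsto\lambda\vec y.v\}\cup\theta_1'$
unifies $F'(\vec a)\approx\ell_1\delta$. It factors as $\sigma\mu$ with
$\sigma$ in the chosen complete set, and the seed of the first form for
$\sigma$ is as required. Otherwise $v=y_i(\vec v)$. We take the seed of the
second form for the same step in $a_i$, and $\mu(H_j)=\lambda\vec y.v_j$.

Let $\gamma$, $Y$ and $\vec H$ be as in Definition~\ref{def:cp}, and put
\[
\nu=\theta\cup\{Y\mapsto\lambda\varphi\,\vec y.B[\varphi(\vec H\mu)]\}
\]
where $B$ binds its variables in $\vec H\mu$. Then $\gamma\nu$ maps $F$ to
$\lambda\vec y.B[e\mu]=\theta(F)$. So $\ell_2\gamma\nu=\ell_2\theta$ and
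$r_2\gamma\nu=r_2\theta$. Furthermore,
\[
Y(\lambda\vec H.e',\vec a)\nu=(B\alpha)[e'\mu]=(B\alpha)[v']
\]
Hence $t$ and $u$ arise from the critical pair of this seed by applying $\nu$
and $D$. \qed

\section{Proof of Theorem~\ref{thm:cyc}}
\label{app:cyc}

In this appendix and the next we inspect nested peaks directly. Let the outer
step use $\ell\to r$ and $\theta$. Suppose that the inner step lies in the
instance of a flexible node $F(\vec a)$, where $\theta(F)=\lambda\vec y.u$ and
$\alpha=\{\vec y\mapsto\vec a\}$. We call the peak \emph{harmless} if the inner
step has the form $u\alpha\to u'\alpha$ with $u\to u'$. Let $\theta'$ be
$\theta$ with $F$ mapped to $\lambda\vec y.u'$. By Theorem~\ref{thm:subst}, the
inner reduct rewrites to $\ell\theta'$ and then to $r\theta'$, and
$r\theta\to^*r\theta'$. So harmless peaks are joinable. If $\vec a$ consists of
distinct variables, then $\alpha$ is a renaming and the peak is always
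harmless.

\subsection*{Preparing the Cycle}

Let $S\sim T$ be a cycle that is not ground. We may assume that its type is a
sort. Otherwise $S$ is not a prefix of $T$, because the two have the same type.
So $S$ is a prefix of a subterm $S\cdot S_1\cdots S_k$ of $T$ whose type is a
sort. We then pass to the cycle
$S\cdot S_1\cdots S_k\sim T\cdot S_1\cdots S_k$.

Now $T=C[S]$, where $C$ is a nonempty word of \emph{letters}. A letter is a
context $\bar h\cdot T_1\cdots\Box\cdots T_n$ whose type is a sort. Passing to
$T\sim C[T]$, we may assume that $S$ contains some $\vs_\tau$. If $C=C_0C_1$,
then $C_1[S]\sim C_1[T]$ is a cycle with the word $C_1C_0$, so we may rotate
$C$. Every nonempty word has a rotation that is a power of a Lyndon word, and
Lyndon words are \emph{unbordered}: no nonempty proper prefix is a suffix
\cite[Chapter 5]{L83}. So we may assume that $C=W^m$ with $m\ge1$ and $W$
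unbordered.

We turn these shapes into terms, inserting vacuous abstractions where the types
require them. In $S$ we replace each $\vs_\tau$ by a variable $z_\tau$, and
call the result $a$. In $W$ and $C$ we replace each $\vs_\tau$ by a different
variable $x_\tau$, and keep the names $W$ and $C$. Let $\vec z$ and $\vec x$
list the variables used. Then $\sh{a}\sim\sh{C[a]}$. The term $a$ contains a
variable of $\vec z$, and $C$ contains none. The \emph{main path} of a word is
the path to its hole, and the other arguments along it are \emph{side
branches}.

\subsection*{The System}

Take fresh function symbols $\vec{\m{e}}$ of the same types as $\vec x$, and
let $W_{\m{e}}=W\{\vec x\mapsto\vec{\m{e}}\}$. The symbols $\m{h}$, $\m{t}$,
$\m{run}$ and those of $\xR_M$ are also fresh, and we call them \emph{control
symbols}. Here $\m{h}$ and $\m{run}$ have result sort $\m{n}$, and $\m{t}$ maps
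$\m{n}$ to the sort of $a$. Let $\xR$ consist of $\xR_M$ and the rules
\begin{align}
\m{h}(\lambda\vec x\vec z.F(C[a],\vec x),\;\lambda\vec x\vec z.C[F(a,\vec x)])
&\to\m{run}(F(\m{t}(\m{0}),\vec{\m{e}}))\label{r1}\\
\m{h}(\lambda\vec x\vec z.G(\vec x,\vec z),\;
\lambda\vec x\vec z.G(\vec x,\vec z))&\to\m{ok}\label{r2}\\
W_{\m{e}}[\m{t}(N)]&\to\m{t}(\m{s}(N))\label{r3}\\
\m{h}(\lambda\vec x\vec z.\m{t}(K(C[a],\vec x)),\;
\lambda\vec x\vec z.\m{t}(\m{s}^m(K(a,\vec x))))
&\to\m{run}(\m{t}(K(\m{t}(\m{0}),\vec{\m{e}})))\label{r4}\\
\m{run}(\m{t}(N))&\to\m{q}_0(N,\m{0},\m{0})\label{r5}
\end{align}
This is an EPRS that respects $\sim$.

No step copies a node of its matching substitution. Count, in this order, the
occurrences of $\m{h}$, of the function symbols of $W_{\m{e}}$, of $\m{run}$,
of $\m{s}$, and of states. Every step decreases this tuple lexicographically.
So $\xR$ terminates. We show that it is confluent if and only if $M$ does not
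halt.

\subsection*{Steps Below Flexible Nodes}

We write a value of $F$ or $K$ as $\lambda y\vec x.u$, where $u$ contains no
variable of $\vec z$. Let $u\at{c}$ abbreviate $u\{y\mapsto c\}$.

\begin{lemma}
\label{lem:reflect}
Let $c\in\{a,C[a]\}$. The map $u\mapsto u\at{c}$ is injective on terms without
$\vec z$. Every step from $u\at{c}$ has the form $u\at{c}\to u'\at{c}$ with
$u\to u'$.
\end{lemma}

\begin{proof}
In $u\at{c}$, each occurrence of a variable of $\vec z$ lies in an inserted
copy of $c$. Any occurrence of $c$ contains such a variable, so it coincides
with an inserted copy. Hence $u$ is recovered by replacing all occurrences of
$c$ by $y$.

Let $\ell\theta$ be a redex in $u\at{c}$, with the bound variables of $\ell$
renamed apart from $\vec x$ and $\vec z$. It contains a control symbol, so it
does not lie inside an occurrence of $c$. Consider an occurrence of $c$ inside
the redex. It does not lie within a basic anchor of $\ell$, because it contains
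a variable of $\vec z$. It does not contain an inserted anchor of $\ell$,
because each such anchor contains a bound variable of $\ell$.

Suppose that the root of this occurrence is a rigid node of $\ell$. Then it
contains the instance of a flexible node in which a variable of $\vec z$
occurs, together with the parent of that node. The only flexible node whose
parent is not a control symbol is the second occurrence of $F$ in
rule~\eqref{r1}. So the instance of that node is a proper subterm of $c$. It
contains no inserted anchor, and hence it equals the body of $\theta(F)$. The
first argument of $\m{h}$ then has the same body. This body is smaller than $c$
and contains a variable of $\vec z$, which therefore lies in no occurrence of
$c$. This is a contradiction.

So the occurrences of $c$ in $\ell\theta$ are exactly the images of its
occurrences in the values of $\theta$. Replacing these by $y$ gives a
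substitution $\theta'$, and $\ell\theta'$ is the corresponding subterm of $u$.
Contracting it yields $u'$.
\end{proof}

All other flexible nodes have distinct variables as anchors. Thus every peak
whose inner step lies at or below a flexible node is harmless.

\subsection*{Steps at Rigid Nodes Below the Root}

The symbols $\m{h}$ and $\m{run}$ and the states occur in left-hand sides only
at the root. So the inner step uses rule~\eqref{r3}. Its redex has exactly one
outermost occurrence of $\m{t}$, at depth $|W|$. Its head is not a control
symbol, so the node belongs to $W_{\m{e}}$ in rule~\eqref{r3} or to $C$ in
rule~\eqref{r1}. Side branches contain no $\m{t}$, so it lies on the main path.
In rule~\eqref{r3}, the outermost $\m{t}$ below such a node has depth less than
$|W|$. So the outer step uses rule~\eqref{r1}.

Let $F$ have the value $\lambda y\vec x.u$. The inner redex is $V[u\at{a}]$ for
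a nonempty suffix $V$ of $C$. Its outermost $\m{t}$ lies in $u\at{a}$, so $V$
is a prefix of $W_{\m{e}}$. Hence $V$ contains neither $\vec x$ nor
$\vec{\m{e}}$, and is both a prefix and a suffix of $W$. Since $W$ is
unbordered, $V=W=W_{\m{e}}$, and $u=\m{t}(v)$ for some $v$. The inner reduct is
\[
\m{h}(\lambda\vec x\vec z.\m{t}(v\at{C[a]}),\;
\lambda\vec x\vec z.W^{m-1}[\m{t}(\m{s}(v\at{a}))])
\]
After $m-1$ steps with rule~\eqref{r3}, rule~\eqref{r4} rewrites this term to
the outer reduct.

\subsection*{Steps at the Root}

By Lemma~\ref{lem:reflect}, each rule matches a term in at most one way. The
only distinct rules that could match the same term are \eqref{r1}, \eqref{r2}
and \eqref{r4}. The second arguments of \eqref{r1} and \eqref{r4} have
different heads. A common instance of \eqref{r2} and \eqref{r4} would give
$v\at{C[a]}=\m{s}^m(v\at{a})$, but the two sides contain different numbers of
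symbols $\m{s}$.

Common instances of \eqref{r1} and \eqref{r2} correspond to the terms $u$ with
\[
u\at{C[a]}=C[u\at{a}]
\]
Each $u=W^k[y]$ is a solution, and we show that there are no others. Let $V$ be
the longest prefix of the infinite word $WWW\cdots$ such that $u=V[u']$ for
some $u'$, with the abstractions of $V$ vacuous. We have $CV=VC'$ for a
rotation $C'$ of $C$. Cancelling $V$ gives $u'\at{C[a]}=C'[u'\at{a}]$.

Suppose that $u'\ne y$. Then $u'$ has the same head as the first letter of
$C'$. The side branches of this letter contain no variable of $\vec z$. So the
corresponding arguments of $u'$ do not contain $y$, and they equal these side
branches. The abstraction on the main path is vacuous in $u'$, because it is
vacuous on the right-hand side. Thus $V$ could be extended by this letter,
which contradicts its choice.

Hence $u'=y$ and $C[a]=C'[a]$, so $C=C'$. The word $W$ therefore occurs in
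$WWW\cdots$ directly after $V$. As $W$ is unbordered, $V$ is a power of $W$.

The peak for $u=W^k[y]$ has the endpoints $\m{ok}$ and
\[
\m{run}(W_{\m{e}}^k[\m{t}(\m{0})])\to^*\m{run}(\m{t}(\m{s}^k(\m{0})))\to
\m{q}_0(\m{s}^k(\m{0}),\m{0},\m{0})
\]
If $M$ does not halt, all these peaks are joinable by ($*$). Then $\xR$ is
locally confluent and hence confluent. If $M$ halts within $k$ steps, the
source of the $k$-th peak has two distinct normal forms. \qed

\section{Proof of Theorem~\ref{thm:abs}}
\label{app:abs}

Let $f:\m{n}\to\m{n}$ and $z:\m{n}$ be variables. We extend $\xR_M$ by the
left-linear rules
\begin{align}
\m{h}(\lambda fz.F(\lambda y.f(f(y)),z))&\to
\m{q}_0(F(\lambda y.\m{s}(y),\m{0}),\m{0},\m{0})\label{r6}\\
\m{h}(\lambda fz.f(G(\lambda y.f(f(y)),f(z))))&\to\m{ok}\label{r7}
\end{align}
The variables $F$ and $G$ have order three. No step copies a node of its
matching substitution. So each step lexicographically decreases the numbers of
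occurrences of $\m{h}$, of $\m{s}$, and of states. Hence the system terminates.

Define
\[
\alpha_0=\{g\mapsto\lambda y.f(f(y)),\,z'\mapsto z\}\qquad
\alpha_1=\{g\mapsto\lambda y.f(f(y)),\,z'\mapsto f(z)\}
\]
and let them act on terms without $f$ and $z$. A \emph{chain} is a maximal
sequence of directly nested nodes with head $f$. We say that it \emph{ends in}
$z$ if its innermost argument is $z$. A term without $g$ and $z'$ is in the
image of $\alpha_0$ exactly if all its chains have even length. It is in the
image of $\alpha_1$ exactly if every occurrence of $z$ ends a chain of odd
length and all other chains have even length. In both cases the preimage is
unique. So matching is deterministic.

Let $\ell\theta$ be a redex in $u\alpha_i$, with the bound variables of $\ell$
renamed apart. No node of $\ell$ has head $f$ or $z$, and each argument of a
free variable of $\ell$ inserts at least one node. So the chains and the
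occurrences of $z$ in the redex are exactly the images of those in the values
of $\theta$. These values therefore lie in the image of $\alpha_i$, say
$\theta(X)=\theta'(X)\alpha_i$ for all $X$. The head of the redex is a function
symbol, so the redex is the image of a subterm of $u$. By injectivity, this
subterm is $\ell\theta'$. Hence all peaks with an inner step at or below a
flexible node are harmless.

Rigid nodes below the root are headed by $\m{s}$, $\m{p}$, $\m{0}$ or a bound
variable, so they carry no redex. It remains to find the common instances
$\m{h}(\lambda fz.w)$ of \eqref{r6} and \eqref{r7}. By \eqref{r7}, $w=f(w')$
with $w'$ in the image of $\alpha_1$. By \eqref{r6}, the topmost chain of $w$
has even length. So the topmost chain of $w'$ has odd length, and it must end
in $z$. Thus $w=f^{2k}(z)$ for some $k\ge1$, and all these terms give common
instances. The corresponding peak has the endpoints
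$\m{q}_0(\m{s}^k(\m{0}),\m{0},\m{0})$ and $\m{ok}$. By ($*$) and Newman's
Lemma, the system is confluent if and only if $M$ does not halt. \qed

\end{document}
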